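# Higher-dimensional knots and links without parallel tangent spaces

Claude

*Autonomous unpublished manuscript*

A submanifold of Euclidean space is *skew* if no two of its tangent spaces are parallel. Segre and Porter found skew closed curves in $\mathbb R^3$, contrary to a conjecture of Steinhaus (see [GS]). Wu [Wu, Theorem 7] proved that every link in $\mathbb R^3$ can be made skew by an isotopy inside any given neighborhood. For $n$-manifolds in $\mathbb R^{n+2}$ there is an obstruction, due to Lai: a closed oriented submanifold with nonzero Euler characteristic is never skew [TT, Theorem 1]. Tabachnikov and Tyurina [TT] constructed skew odd-dimensional spheres and a skew torus in $\mathbb R^4$, by perturbing the standard unknotted embeddings.

In this paper we extend Wu's theorem to all dimensions by showing that Lai's obstruction is the only one. *A closed orientable $n$-dimensional submanifold of $\mathbb R^{n+2}$ is isotopic to a skew one if and only if each of its components has Euler characteristic zero.* The isotopy can be kept in any neighborhood of the submanifold. See Theorem 11 below. In particular, every odd-dimensional knot or link, and every link of tori in $\mathbb R^4$, has a skew representative. The method also proves the cylinder conjecture of [TT] (Theorem 12). We do not treat nonorientable submanifolds.

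We write the submanifold as the graph of a function over an immersed hypersurface, as is done over convex hypersurfaces in [TT]. Lemmas 3–5, a form of Gromov's convex integration [Gr], reduce the problem to lifting the Gauss map of the hypersurface to an embedding in a vector bundle. Lemma 6 uses the removal of singularities of Gromov and Eliashberg [GE], and is a twisted analogue of a case of Melikhov's lifting theorem [Me, Theorem 1]. The general lifting result for maps between stably parallelizable $n$-manifolds [Me, Theorem 3] excludes $n=1,2,3,7$, so we also modify the hypersurface, in Lemmas 7 and 9. For surfaces we use the realization of Morse functions as height functions, an idea found in [BH]; compare [Ya].

We refer to [GG] for multijet transversality and fold singularities. All maps are smooth. Until Theorem 11, $M$ is a closed oriented $n$-manifold, possibly disconnected, with $n\ge2$. Embeddings of $M$ and their isotopies take values in a fixed open set $U\subset\mathbb R^{n+1}\times\mathbb R$. An embedding $(g,h)$ is *graphical* if $g:M\to\mathbb R^{n+1}$ is an immersion.

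**Lemma 1.** *(i) Every embedding of $M$ is isotopic to a graphical one.*

*(ii) If $(g,h)$ is graphical and $h'$ is $C^0$-close to $h$, then $(g,h')$ is an embedding isotopic to $(g,h)$.*

*(iii) Let $(g,h)$ be graphical, let $e$ be a vector field along $g$ transverse to $g$, and let $\epsilon$ be small. Under the map $(x,r)\mapsto(g(x)+re(x),h(x))$, any isotopy of $M\times0$ in $M\times(-\epsilon,\epsilon)$ gives an isotopy through graphical embeddings.*

*Proof.* The normal bundle is an oriented plane bundle with zero Euler class, so it is trivial. The local compression theorem [RS] says that a compact $n$-manifold in $\mathbb R^q\times\mathbb R$, $q>n$, with a nowhere zero normal field can be moved by an arbitrarily $C^0$-small isotopy so that it projects to an immersion in $\mathbb R^q$. This gives (i).

The pairs $x\ne y$ with $g(x)=g(y)$ form a compact set, on which $h(x)\neq h(y)$. Hence the linear homotopy from $h$ to $h'$ proves (ii). The map in (iii) is an embedding whose projection to $\mathbb R^{n+1}$ is a local diffeomorphism, and (iii) follows. ∎

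Let $\nu:M\to S^n$ be the unit normal of an immersion $g$, and let $\bar\nu:M\to P=\mathbb RP^n$ be the normal line. Regular points, singular points and folds refer to $\nu$. We say that $x$ lies *over* $\bar\nu(x)$. Denote by $Q$ the bundle over $P$ with fiber $Q_p=p^\perp\subset\mathbb R^{n+1}$. We regard a vector field $X$ on $M$ as a map to $\mathbb R^{n+1}$ with $X(x)\in Q_{\bar\nu(x)}$. Gradients are taken in the metric induced by $g$. The tangent space of $(g,h)$ at $x$ is
$$\{(w,\langle\nabla h(x),w\rangle)\mid w\in Q_{\bar\nu(x)}\}.$$
Thus $(g,h)$ is skew if and only if $(\bar\nu,\nabla h):M\to Q$ is injective.

Fix an auxiliary embedding of $M$ in a Euclidean space. The distance $d(x,y)$, unit tangent vectors, and polynomials on $M$ refer to this embedding. Let $\hat M$ be the blow-up of $M\times M$ along the diagonal. It is a compact manifold whose interior consists of the pairs $(x,y)$ with $x\neq y$, and whose boundary consists of the unit tangent vectors $k$. It has the free involution $\iota(x,y)=(y,x)$, $\iota(k)=-k$. For a function or vector field $\xi$ on $M$, put
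$$\delta\xi(x,y)=\frac{\xi(x)-\xi(y)}{d(x,y)},\qquad \delta\xi(k)=d\xi(k).$$
This is smooth on $\hat M$ and *odd*, that is, it changes sign under $\iota$.

Let $\Sigma^+\subset\hat M$ be the zero set of $\delta\nu$, let $\Sigma^-$ be the set of pairs with $\nu(x)=-\nu(y)$, and put $\Sigma=\Sigma^+\cup\Sigma^-$. This compact set projects to $P$. Denote by $\Sigma_p$ its part over $p$. For any function $\rho$ on $P$,
$$\delta\big((\rho\circ\bar\nu)\,\xi\big)=\rho(p)\,\delta\xi\quad\text{on }\Sigma_p.\tag{1}$$

For a vector field $X$, the restriction of $\delta X$ to $\Sigma$ is an odd section of the pullback of $Q$. Call $X$ *separating over $p$* if $\delta X$ has no zero on $\Sigma_p$. By compactness, this is an open condition on $p$ and on $X$ in the $C^1$ topology. Call $X$ *separating* if it is separating over every $p$, or equivalently, if $(\bar\nu,X):M\to Q$ is an embedding. Our goal is a separating gradient.

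For a function $\lambda$ on $P$, put $Z_\lambda=\nabla(\lambda\circ\bar\nu)$. Call $\lambda$ *admissible at $p$* if $Z_\lambda(x)$ and $\delta Z_\lambda(a)$ are linearly independent for each $a\in\Sigma_p$, where $x$ is the first point or the base point of $a$. This is an open condition on $p$. A point $p$ is *good* if all singular points over $p$ are folds and some $\lambda$ is admissible at $p$. The points which are not good form a closed set $K\subset P$. If $p$ is good, then $\Sigma_p$ is finite.

Near a point $x$ over $p$, write $g$ as the graph of a function $v$ on $p^\perp$. In the affine chart of $P$ centered at $p$ we have $\bar\nu=\nabla v$. Denote by $A_x$ the Hessian of $v$ at $x$. If $\tau$ is the gradient of $\lambda$ at $p$ in this chart, then
$$Z_\lambda(x)=A_x\tau,\qquad dZ_\lambda(k)=(\partial_k\operatorname{Hess}v)\,\tau\quad\text{for }k\in\ker A_x.\tag{2}$$
So admissibility at $p$ is an open condition on $\tau$. In particular, near a good point there is a coordinate system consisting of admissible functions.

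Below, a set has *dimension at most $m$* if it lies in a countable union of submanifolds of dimension at most $m$.

**Lemma 2.** *(i) A point $p$ is good if all singular points over $p$ are folds, and $A_x,A_y$ are linearly independent for all $x\ne y$ over $p$.*

*(ii) For generic $g$, the set $\Sigma$ is cut out transversally, so it is a compact $n$-manifold with boundary $\Sigma\cap\partial\hat M$. Pairs of regular points are dense in it. The fiber product $\Sigma\times_P\Sigma$ has dimension at most $n$, and the part of $\Sigma$ over $K$ has dimension at most $n-2$.*

*Proof.* (i) If $A,B$ are linearly independent symmetric operators, then $A\tau\wedge B\tau$ is not identically zero. To see this, suppose otherwise, and take an eigenvector $e$ of $A$ with nonzero eigenvalue. Subtracting a multiple of $A$ from $B$, we may assume $Be=0$. Polarization gives $e\wedge B\sigma=0$ for all $\sigma$, and symmetry then gives $B=0$, a contradiction.

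At a fold with kernel vector $k$, the operator $A'=\partial_k\operatorname{Hess}v$ satisfies $\langle A'k,k\rangle\neq0$, while $A_xk=0$ and $A_x\ne0$. So $A_x$ and $A'$ are independent. By (2), admissibility asks that $\tau$ avoid finitely many proper algebraic sets, which is possible.

(ii) We apply multijet transversality. At distinct points the jets of the functions $v$ vary independently. Parallelism of $m$ tangent spaces has codimension $n(m-1)$, so it leaves a set of $m$-tuples of dimension $n$. The equation $A_xk=0$ can also be made transverse. This proves the first assertion. Pairs containing a singular point have dimension at most $n-1$, which proves the second.

Corank $r$ at a point has codimension $r(r+1)/2$, and a choice of two unit kernel vectors there adds at most $2(r-1)\le r(r+1)/2$ dimensions. This gives the bound for $\Sigma\times_P\Sigma$.

By (i), over each point of $K$ there is either a singular point which is not a fold, or a pair with dependent Hessians. The first condition has codimension $2$, and the second has codimension $n(n+1)/2-1\geq2$. So the pairs over $K$, and the kernel vectors at corank one points over $K$, have dimension at most $n-2$. Kernel vectors at points of corank $r\ge2$ have dimension at most $n-r(r+1)/2+r-1\le n-2$. ∎

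**Lemma 3.** *Let $X$ be separating, and let $c$ be a function on $M$. Suppose that every point of $F=\bar\nu(\operatorname{supp}c)$ is good and that $\lambda$ is admissible at all these points. Then there are arbitrarily $C^0$-small functions $u$ such that $X-cZ_\lambda+\nabla u$ is separating.*

*Proof.* Put $Z=Z_\lambda$ and fix $p\in F$. For each of the finitely many $a\in\Sigma_p$, the linear map $\gamma\mapsto\delta(\gamma Z)(a)$ on $C^\infty(M)$ has rank two, by admissibility. Hence the functions $\gamma$ with $\delta(\gamma Z)(a)\in\mathbb R\,\delta X(a)$ form a proper linear subspace. Choose a function $b$ such that neither of $\gamma^\pm=-2c\pm b$ lies in any of these subspaces. Then all the fields $X+s\gamma^\pm Z$, $0\le s\le1$, are separating over $p$, and hence over a neighborhood of $p$.

Cover $F$ by finitely many such neighborhoods $V_j$, with functions $\gamma_j^\pm$. Choose $\rho_j\ge0$ supported in $V_j$, with $\sum\rho_j\le1$ and equality on $F$. The open sets
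$$T_j=\Big\{(p,t)\ \Big|\ \sum_{i<j}\rho_i(p)<t<\sum_{i\le j}\rho_i(p)\Big\}\subset V_j\times(0,1)$$
are disjoint, and their fibers over each $p\in F$ have total length one. So there are functions $0\le\mu_j\le1$, compactly supported in $T_j$, such that $m(p)=\sum_j\int\mu_j(p,t)\,dt$ exceeds $1/2$ on $F$. Multiplying them by a function of $p$ with values in $[0,1]$, we arrange that $m=1/2$ on $F$. Define
$$\gamma_t(x)=\sum_j\big(\mu_j(\bar\nu(x),t)\,\gamma_j^+(x)+\mu_j(\bar\nu(x),t-1)\,\gamma^-_j(x)\big),\qquad 0\le t\le2,$$
and extend it with period $2$ in $t$. Its mean value in $t$ is $-2(m\circ\bar\nu)c=-c$. At each $(p,t)$ at most one of the coefficients is nonzero. Therefore, by (1), every field $X+\gamma_tZ$ is separating.

The function $G_t=\int_0^t(\gamma_s+c)\,ds$ is periodic in $t$. For large $N$, all the fields
$$X_t=X+\gamma_tZ+N^{-1}\nabla G_t$$
are separating. Put $t(x)=N\lambda(\bar\nu(x))$ and $u(x)=N^{-1}G_{t(x)}(x)$. Then $X'=X-cZ+\nabla u$ satisfies $X'(x)=X_{t(x)}(x)$. The function $t(x)$ is constant on each fiber of $\bar\nu$, and its differential vanishes on $\ker d\nu$. Hence $\delta X'=\delta X_{N\lambda(p)}$ on $\Sigma_p$, so $X'$ is separating. Finally, $u\to0$ uniformly as $N\to\infty$. ∎

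**Lemma 4.** *Suppose $X$ is separating and equals $\nabla h$ over a neighborhood of $K$. Then $h$ is a uniform limit of functions with separating gradient.*

*Proof.* Let $\omega$ be the 1-form dual to $X-\nabla h$. It has compact support over $P-K$, where the singular set is a hypersurface transverse to $\ker d\nu$. Add to $h$ a $C^0$-small function, compactly supported over $P-K$, which vanishes on this hypersurface and whose differential agrees with $\omega$ on $\ker d\nu$. After this change, $\omega$ vanishes on $\ker d\nu$.

Near a fold, $\bar\nu$ has the form $(x_1,\dots,x_{n-1},x_n^2)$. There $\omega$ is a smooth combination of $dx_1,\dots,dx_{n-1}$ and $x_n\,dx_n$, all of which are pulled back from $P$. Near a regular point, every 1-form is a combination of pullbacks. Using admissible coordinates on $P$ and a partition of unity on $M$, we obtain a finite sum
$$X-\nabla h=\sum_jc_jZ_{\lambda_j},$$
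in which each $(c_j,\lambda_j)$ satisfies the hypothesis of Lemma 3.

Apply that lemma to the first term, and replace $X,h$ by $X-c_1Z_{\lambda_1}+\nabla u$ and $h+u$. This removes the first term and leaves the others unchanged. Repeating, we reach a separating field which is a gradient. ∎

**Lemma 5.** *If $g$ is generic and has a separating field, then every function $h$ on $M$ is a uniform limit of functions with separating gradient.*

*Proof.* Let $X$ be separating, and let $q$ range over the polynomials of degree at most three. For each $a\in\Sigma_p$, the map $q\mapsto\delta\nabla q(a)$ is onto $Q_p$. Consider the equation
$$(1-s)\,\delta X(a)+s\,\delta\nabla(h+q)(a)=0,$$
where $a$ lies over $K$ and $0<s\le1$. For each $(a,s)$ it imposes $n$ independent conditions on $q$. By Lemma 2, the parameters $(a,s)$ have dimension at most $n-1$. So for almost every $q$ the equation has no solution. Choose such a $q$ small.

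There is no solution with $s=0$ either. By compactness there is none with $0\le s\le 1$ over some neighborhood $V$ of $K$. Take $0\le\rho\le1$ supported in $V$ and equal to $1$ near $K$. By (1), the field $(1-\rho\circ\bar\nu)X+(\rho\circ\bar\nu)\nabla(h+q)$ is separating. Now apply Lemma 4. ∎

It remains to find a separating field. We begin with $n\ge3$. An *odd section* on an $\iota$-invariant subset of $\Sigma$ will mean an odd section of the pullback of $Q$.

**Lemma 6.** *Suppose $n\geq3$, $g$ is generic, and $\Sigma$ has a nowhere zero odd section $\Phi$. Then there is a separating field.*

*Proof.* Using a partition of unity on $P$, write
$$\Phi=\delta X+\sum_jc_je_j.$$
Here $X=0$ initially, the $c_j$ are odd functions on $\Sigma$, and $e_j$ is a section of $Q$ with no zero on the projection of $\operatorname{supp}c_j$. It suffices to remove one term $ce$ by changing $X$ and $\Phi$, keeping $\Phi$ nowhere zero.

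Let $F\subset P$ be the projection of $\operatorname{supp}c$. For $p\in F$, put
$$D_p=\{a\in\Sigma_p\mid\Phi(a)\in\mathbb R\,e(p)\}.$$
We may add a small field $Y$ to $X$, and $\delta Y$ to $\Phi$. Let $Y$ range over the tangential parts of polynomial maps $M\to\mathbb R^{n+1}$ of degree at most three. If $a,b\in\Sigma_p$ lie in different orbits of $\iota$, then $Y\mapsto(\delta Y(a),\delta Y(b))$ is onto $Q_p\times Q_p$. So the condition $a,b\in D_p$ has codimension $2(n-1)>n$. By Lemma 2, we can choose $Y$ so that every $D_p$ contains at most one orbit.

For $p\in F$ we can now choose a function $\xi_p$ on $M$ with $\delta\xi_p=c$ on $D_p$. For $p\notin F$, take $\xi_p=0$. In either case, for all $a\in\Sigma_p$, the segment from $\Phi(a)$ to $\Phi(a)+(\delta\xi_p-c)(a)\,e$ misses zero. The same holds for all $a$ over a neighborhood of $p$.

For fixed $a$, the numbers $t$ such that the segment from $\Phi(a)$ to $\Phi(a)+te$ misses zero form an interval. So by (1), a partition of unity on $P$ combines finitely many $\xi_p$ into a function $\xi$ for which $\Phi+(\delta\xi-c)e$ is nowhere zero. Replace $\Phi$ by this section, and $X$ by $X+\xi\,(e\circ\bar\nu)$. ∎

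We need a local modification of $g$. Let $x\in M$, and let $\beta\subset S^n$ be an open round ball of small radius $r$ about $\nu(x)$. First make $g$ flat near $x$ by a $C^1$-small change. Choose a function $\theta(s)$ which equals $s$ near $s=0$, rises with positive derivative to a nondegenerate maximum $\pi-r$, and then falls with negative derivative until it becomes identically zero.

Consider a plane curve which starts on the vertical axis, with velocity a positive multiple of $(\cos\theta,-\sin\theta)$. It descends and then ends in a horizontal ray, so it is embedded. If its speed is a large constant at the beginning, it never returns to the axis. Rotating it about the axis gives a hypersurface which differs from a hyperplane by a compactly supported isotopy, and whose normal makes angle $\theta$ with the axis.

Insert a small copy of this hypersurface in the flat part of $g$, with axis $\nu(x)$. We call this *adding a bubble*. By Lemma 1(iii), it changes a graphical embedding by an isotopy.

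**Lemma 7.** *Every graphical embedding is isotopic to one for which, on each component of $M$, the set $\Sigma^+$ of that component has a nowhere zero odd section.*

*Proof.* We treat the components separately, so assume $M$ is connected. Adding two bubbles at points with different normals makes $\nu$ onto, and it stays onto when we perturb $g$ to be generic.

Odd sections are sections of a rank $n$ bundle over the compact $n$-manifold $\Sigma^+/\iota$. Call a component of this manifold *bad* if it has no nowhere zero section. A component with nonempty boundary has the homotopy type of an $(n-1)$-complex, so it is not bad.

We will remove a given bad component $C$ so that all remaining bad components are old ones, with $\nu$ unchanged near their points. The map $\nu$ will remain onto, and $\Sigma^+$ will remain transversally cut out. The lemma then follows by induction.

Since $C$ contains a pair of regular points, by Sard's theorem it contains a pair $(x,y)$ such that $\pm\nu(x)$ are regular values. Choose a small ball $\beta$ about $\nu(x)$ such that $\pm\bar\beta$ consist of regular values. Then $\nu^{-1}(\bar\beta)$ is a disjoint union of balls $B,B_1,\dots,B_m$, with $x\in B$. Add a bubble at $x$ inside $B$, using this $\beta$, and denote the new normal by $\nu'$. Now $B$ is the union of a central ball $D$ and two successive shells $A_1,A_2$, such that:

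- $\nu'$ maps $D$ homeomorphically onto $S^n-(-\beta)$;
- $\nu'$ maps $A_1$ homeomorphically onto $S^n-(\beta\cup-\beta)$;
- $\nu'(A_2)\subset\bar\beta$;
- the singular points in $B$ are the folds on $\partial D$ and some points interior to $A_2$.

Transversality of the new $\Sigma^+$ can fail only at elements whose points are all singular and interior to $A_2$. A small perturbation inside $A_2$ restores it and preserves the four properties.

Put $O=M-B$, and consider the following sets of pairs $(x',y')$ in the new $\Sigma^+$.

(a) Those with $x'\in D$, $y'\notin D$. The second projection identifies this set with $M-D-\nu^{-1}(-\beta)$. It is connected, and its closure meets $\partial\Sigma^+$ along the fold $\partial D$.

(b) Those with $x'\in A_1$, $y'\in O$. This set is a copy of $O-\nu^{-1}(\beta\cup-\beta)$, so it is connected. It meets (a), because $\nu^{-1}(-\bar\beta)$ is nonempty.

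(c) For each $j$, those with $x'\in A_2$, $y'\in B_j$. This set is a copy of $A_2$, and it meets (b).

All these pairs lie in one component of $\Sigma^+/\iota$, which has nonempty boundary. Any other pair has both points in $O$ or both points in $A_2$. Since $\nu'$ is injective on $\partial B$, a closed component consists of pairs of just one of these two kinds.

A closed component of the first kind is an old component different from $C$. On a component of the second kind, identify $B$ with a ball in $\mathbb R^n$ and trivialize $Q$ over the image of $\bar\beta$. Then $x'-y'$ is a nowhere zero odd section, so this component is not bad. ∎

**Lemma 8.** *Suppose $n\ge3$ and every component of $M$ has Euler characteristic zero. Then every graphical embedding is isotopic to one for which $g$ is generic and has a separating field.*

*Proof.* Apply Lemma 7, and then perturb $g$ to be generic. The sections given by that lemma survive: extend them to odd maps $\hat M\to\mathbb R^{n+1}$ and project to the new tangent spaces. By Lemma 6, it suffices to find nowhere zero odd sections on the remaining parts of $\Sigma$.

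Number the components of $M$, and let $V$ be a nowhere zero vector field on $M$. On pairs $(x,y)$ in different components, take $V(x)$ if $x$ is in the earlier component, and $-V(y)$ otherwise.

There remain the pairs in $\Sigma^-$ with both points in the same component. If $n$ is odd, take $J\nu(x)$, where $J$ is an orthogonal complex structure on $\mathbb R^{n+1}$.

Suppose $n$ is even, and let $C$ be a component of $\Sigma^-/\iota$. It is a closed $n$-manifold. Odd sections are sections of $E=Q\otimes\Lambda$, where $\Lambda$ is the line bundle of the double cover $\Sigma^-\to\Sigma^-/\iota$. The equation $\nu(x)+\nu(y)=0$ is symmetric, so the normal bundle of $C$ in $\hat M/\iota$ is the pullback of $Q$. Since $n$ is even, $\hat M/\iota$ is orientable, and
$$w_1(TC)=w_1(Q)=w_1(E).$$
Hence the only obstruction to a nowhere zero section of $E$ on $C$ is an integer, its Euler number. Twice this integer is the Euler number on the double cover. That number is zero, because $V(x)$ is a nowhere zero section there. ∎

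Now let $n=2$. Write $\mathbb R^3=\mathbb C\times\mathbb R$, with vertical unit vector $\mathbf n$ and projection $\operatorname{pr}$ to $\mathbb C$. Put $z=\langle\nu,\mathbf n\rangle$, and where $|z|<1$ write
$$\nu=(\sqrt{1-z^2}\,e^{i\theta},z).$$
Call $g$ *balanced* if $0$ is a regular value of $z$ and $\theta$ has degree zero on every circle of $\Gamma=z^{-1}(0)$. This is an open condition.

**Lemma 9.** *If $M$ is a union of tori, then every graphical embedding is isotopic to one for which $g$ is balanced.*

*Proof.* We may assume that $M$ is connected and that $0$ is a regular value of $z$. Orient $\Gamma$ as the boundary of $\{z\geq0\}$. The total degree of $\theta$ on $\Gamma$ is $\deg\nu=\chi(M)/2=0$. We will join the circles of $\Gamma$ by a surgery of singularities, in the spirit of [El].

Choose disjoint arcs which meet $\Gamma$ only at their endpoints, transversally, and which join its circles in the pattern of a tree. Along $\Gamma$ the vector $\mathbf n$ is tangent to $g$. Each circle has points at which $\mathbf n$ is not tangent to the circle, for instance its highest point. Put the endpoints of the arcs near these points.

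For one such arc $\alpha:[0,1]\to M$, put $e_0=i(\operatorname{pr}g\alpha)'$. At an endpoint, the linear forms $dz$ and $w\mapsto\langle i\operatorname{pr}dg(w),\nu\rangle$ are independent, since their kernels are $T\Gamma$ and $\mathbb R\mathbf n$. So we can choose the end directions of $\alpha$ to make $\langle e_0,\nu\rangle>0$ at both ends. Then $e_0\ne0$ along $\alpha$, and for large $\kappa$ the field $e=e_0+\kappa z\mathbf n$ satisfies $\langle e,\nu\rangle>0$ there. Extend $e$ over $M$, keeping this inequality.

Take a thin rectangle $R$ about $\alpha$, on which $\operatorname{pr}e\neq0$. Give it positively oriented coordinates $(t,s)$ such that $\alpha(t)=(t,0)$ and $\Gamma\cap R=\{t=0,1\}$. Let $\sigma$ be the sign of $z$ for $0<t<1$. Choose a $C^0$-small function $\phi$, supported in the interior of $R$ and vanishing on $s=0$, such that $-\sigma\phi_s(t,0)$ is nonnegative, and is very large for $0\le t\le1$. Replace $g$ by $g'=g+\phi e$, using Lemma 1(iii). The new normal satisfies $\langle\nu',e\rangle>0$. Along $s=0$,
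$$\det(\operatorname{pr}g'_t,\operatorname{pr}g'_s)=\det(\operatorname{pr}g_t,\operatorname{pr}g_s)+\phi_s\langle e_0,\operatorname{pr}e\rangle,$$
where $e_0=i\operatorname{pr}g_t$ and the last factor is positive. So the new function $z'$ has sign $-\sigma$ on the whole center line of $R$. Perturb inside $R$ to make $0$ a regular value of $z'$.

The zero set of $z'$ in $R$ has the same four endpoints as before, and it misses the center line. It therefore consists of two arcs, each returning to the same long side, together with some circles. On these circles $\langle\nu',\operatorname{pr}e\rangle>0$. Since $\operatorname{pr}e$ has no zero in $R$, they have degree zero.

Do this for all the arcs. Apart from circles inside the rectangles, the new zero set is the band sum of the old circles along a tree, so it is a single circle. Its degree is the total degree, which is zero. ∎

**Lemma 10.** *If $n=2$ and $g$ is generic and balanced, then there is a separating field.*

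*Proof.* By genericity, $\pm\mathbf n$ are regular values of $\nu$, and $|z|$ is a Morse function with distinct critical values on $\{0<|z|<1\}$. Indeed, in a graph chart $z$ is a function of $\nabla v$ with no critical point away from the poles, so multijet transversality applies.

Call an embedding of an oriented closed 1-manifold in $\mathbb C$ *standard* if it is the oriented boundary of a union of disjoint disks. Any two standard embeddings of the same manifold are isotopic.

CLAIM. *Let $C$ be an oriented closed 1-manifold, let $\vartheta:C\to\mathbb R/2\pi\mathbb Z$ have degree zero on each circle, and let $w_0$ be standard. Then $w_0$ is homotopic to $w_0e^{-i\vartheta}$ through maps $w$ for which $(\vartheta,w)$ is an embedding.*

Multiplication by $e^{-i\vartheta}$ preserves the last property, so it suffices to prove the claim for one standard embedding. Lift $\vartheta$ to a real function $\tilde\vartheta$. On the $j$-th circle choose an orientation-preserving diffeomorphism $a+ib$ onto the unit circle, such that $\tilde\vartheta>\max\tilde\vartheta-2\pi$ on the arc $a\ge0$. Put
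$$w_{s,t}=\exp(c_j+a+ib+s\tilde\vartheta-it\tilde\vartheta),\qquad 0\le s,t\le1.$$
Here the real constants $c_j$ are so far apart that different circles never meet. The map $w_{0,0}$ is standard. Let $(s,t)$ move along the edges
$$(0,0)\to(1,0)\to(1,1)\to(0,1).$$
The map $(\vartheta,w_{s,t})$ is always an immersion. To check injectivity, let $x\ne y$ lie on one circle, with $\tilde\vartheta(x)-\tilde\vartheta(y)=2\pi m$ for an integer $m$.

On the first edge, equal values of $w$ would force $b(x)=b(y)$, so we may assume $a(x)=-a(y)>0$. Then $m\ge0$, and the real parts of the exponents differ by $2a(x)+2\pi ms>0$. On the second edge, the real parts differ if $m\ne0$, and $a+ib$ separates the points if $m=0$. The third edge is the first, reversed and multiplied by $e^{-i\vartheta}$. This proves the claim.

Where $|z|<1$, use the tangent frame
$$E_1=(ie^{i\theta},0),\qquad E_2=(-ze^{i\theta},\sqrt{1-z^2}).$$
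Replacing $\nu$ by $-\nu$ reverses $E_1$ and fixes $E_2$. Choose a standard embedding $w=a+ib$ of $\Gamma$ in the half-plane $a>0$, where $\Gamma$ is oriented as the boundary of $\{z\geq0\}$. Identify a thin collar $\{|z|\le\epsilon\}$ with $\Gamma\times[-\epsilon,\epsilon]$. On $\{|z|\le\epsilon/2\}$, put $X=aE_1+bE_2$. This field is separating there: $(z,w)$ is an embedding, and points with opposite normals are separated because $a>0$.

Where $z\neq0$, represent $\bar\nu$ by the unit vector in the upper hemisphere. Its longitude $\vartheta$ is $\theta$ for $z>0$ and $\theta+\pi$ for $z<0$. In the frame $E_1,E_2$ of this representative, the complex coordinate of $X$ is $w$ for $z>0$ and $-\bar w$ for $z<0$. Together these form a standard embedding $w_0$ of each level of $|z|$, oriented as the boundary of the part above it.

Apply the claim to $C=\Gamma\sqcup\Gamma$ and the limit of $\vartheta$ as $|z|\to0$. If $\epsilon$ is small, the resulting homotopy also gives embeddings with the function $\vartheta$ of each level in the collar. Use it to extend the complex coordinate of $X$ across $\epsilon/2\le|z|\le\epsilon$. The extension is separating. On the levels near $|z|=\epsilon$, the product $Y$ of this coordinate with $e^{i\vartheta}$ is $C^1$-close to $w_0$, hence standard.

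Up to a constant factor, $Y$ is the coordinate of $X$ in a trivialization of $Q$ over the whole open upper hemisphere, namely the one given by the shortest rotation from $\mathbf n$. It therefore suffices to extend $Y$ over $\{|z|\ge\epsilon\}$ so that $(|z|,Y)$ is an embedding in $\mathbb R\times\mathbb C$.

We do this level by level, keeping the regular levels standard. At a local maximum or minimum, insert a small cap. Since $M$ is oriented, a saddle is contained in a pair of pants. Insert there the usual pair of pants in $\mathbb R\times\mathbb C$, with its legs side by side. In both cases, reflect the model if necessary to make its boundary standard. Between critical levels, use isotopies of standard embeddings. This completes the extension. ∎

**Theorem 11.** *Let $n\ge1$, let $L$ be a closed orientable smooth $n$-dimensional submanifold of $\mathbb R^{n+2}$, and let $U$ be any neighborhood of $L$. The following are equivalent.*

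*(i) Every component of $L$ has Euler characteristic zero.*

*(ii) $L$ is isotopic in $U$ to a smooth submanifold with no two parallel tangent spaces.*

*(iii) $L$ is isotopic in $\mathbb R^{n+2}$ to such a submanifold.*

*In particular, (ii) always holds when $n$ is odd.*

*Proof.* Clearly (ii) implies (iii). Each component of a skew submanifold is skew, so (iii) implies (i) by Lai's theorem. For $n=1$, statement (ii) is Wu's theorem.

Assume (i), with $n\ge2$ and $U$ open. By Lemma 1(i), we may take $L$ to be the image of a graphical embedding $(g,h)$. After a further isotopy in $U$, the immersion $g$ is generic and has a separating field. This follows from Lemma 8 if $n\ge3$, and from Lemmas 9 and 10 if $n=2$. Lemma 5 gives a function $h'$, arbitrarily $C^0$-close to $h$, whose gradient is separating. Thus $(g,h')$ is skew. By Lemma 1(ii), it is an embedding isotopic to $(g,h)$ in $U$. ∎

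Lemma 4 does not require $g$ to be generic. It therefore gives the following result, which is [TT, Conjecture 3.1]. The case $n=1$ is the cylinder lemma of Ghomi and Solomon [GS, Proposition 4.1].

**Theorem 12.** *Let $n$ be odd, and let $M\subset\mathbb R^{n+1}$ be a smooth closed convex hypersurface with positive Gauss curvature. If $M$ is not centrally symmetric, then there is a function on $M$ whose graph in $\mathbb R^{n+2}$ is skew.*

*Proof.* Assume $n\ge3$. Over each $p\in P$ there are exactly two points $x,y$, and $A_x,A_y$ are definite of opposite signs. We first show that some $p$ is good.

Denote by $\psi(q)$ the point of $M$ with outer normal $q\in S^n$, and put $\psi^*(q)=-\psi(-q)$. If no point is good, then by Lemma 2(i) the operators $A_x,A_y$ are always proportional. Hence $d\psi^*=\mu\,d\psi$ for a positive function $\mu$. Differentiating gives $d\mu\wedge d\psi=0$. Since $d\psi$ has rank $n\ge2$, the function $\mu$ is constant. Also $\mu(q)\mu(-q)=1$, so $\mu=1$. Then $\psi(q)+\psi(-q)$ is constant and $M$ is centrally symmetric, contrary to the hypothesis.

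So there is a closed ball $V\subset P$ of good points. Choose a Morse function $\lambda$ on $P$ with all its critical points in the interior of $V$. Since $\chi(P)=0$, there is a nowhere zero 1-form $\omega$ on $P$ which equals $d\lambda$ outside $V$. Let $X$ be the vector field dual to $\bar\nu^*\omega$. As in (2), if $\tau\neq 0$ represents $\omega$ at $p$, then
$$X(x)-X(y)=(A_x-A_y)\tau\neq0.$$
Thus $X$ is separating, and it equals $\nabla(\lambda\circ\bar\nu)$ over the neighborhood $P-V$ of $K$. By Lemma 4, there is a function with separating gradient. Its graph is skew. ∎
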